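\documentclass[10pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\itshape}{\thesubsubsection.}{0.5em}{}[]
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exmp}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wdg}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Der}{Der}

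\title{Logarithmic forms and oriented cycles:\\ linear free divisors without global comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the global logarithmic comparison theorem fails for linear free divisors, settling the problem left open by Granger, Mond, Nieto-Reyes and Schulze. To a quiver without loops we attach a linear free divisor and compute its logarithmic de Rham cohomology ring. The comparison theorem holds for this divisor exactly when the quiver has no oriented cycle. This gives counterexamples in every dimension at least eight. The eight-dimensional one is Koszul free, and no twist of its logarithmic complex by a nonnegative multiple of the divisor computes the cohomology of the complement.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper compares two complexes attached to a reduced hypersurface $D=\{f=0\}$ in $V=\C^n$: the algebraic differential forms on the complement $X=V\setminus D$, and the subcomplex $\Omega^\bullet(\log D)$ of forms with logarithmic poles. The first computes $H^\bullet(X,\C)$ by Grothendieck's theorem \cite{Gr}. One says that the \emph{global logarithmic comparison theorem} (GLCT) holds for $D$ if the second does too, that is, if
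$$\kappa_D: H^\bullet(\Omega^\bullet(\log D))\longrightarrow H^\bullet(X,\C)$$
is an isomorphism.

We study $\kappa_D$ when $D$ is a \emph{linear free divisor}, meaning that its module of logarithmic vector fields has a basis of linear vector fields. These fields span the Lie algebra $\fg$ of a connected $n$-dimensional group $G\subset GL(V)$ with open orbit $X$, and both sides can be expressed in terms of $G$ \cite{GMNS}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
 & logarithmic poles & arbitrary poles\\ \hline
de Rham complex & $\Omega^\bullet(\log D)$ & $\Omega^\bullet(X)$\\
Chevalley--Eilenberg complex & $C^\bullet(\fg,\C[V])$ & $C^\bullet(\fg,\C[X])$\\
cohomology & that of the Lie algebra $\fg$ & that of the topological space $G$\\ \hline
\end{tabular}
\end{center}
Granger, Mond, Nieto-Reyes and Schulze \cite{GMNS} proved the GLCT when $G$ is reductive, and for all linear free divisors with $n\le 4$. They left open whether it holds for every linear free divisor. We show that it does not.

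\subsubsection{} We first explain what a counterexample requires. Suppose that $G=T\ltimes U$, with $T$ a torus and $U$ a vector group with Lie algebra $\fu$. The two cohomology rings in the table then differ by the tensor factor $(\Wdg^\bullet\fu^*)^T$, which is the coherent cohomology $H^\bullet(BG,\mathcal O)$ of the classifying stack. So we need some weights of $T$ on $\fu$ to sum to zero.

Such groups are plentiful. The difficulty is to make one act on a vector space of its own dimension with an open orbit and a \emph{reduced} discriminant. Reducedness is a real constraint on the weights. A rational function whose differential has at most simple poles is a polynomial, so $\kappa_D$ is always injective in degree one, and therefore no single weight can be zero.

\subsubsection{} Our building block is the algebra $A=\C[\sigma,\tau]/(\sigma^2,\tau^2)$. We take one copy of $A$ for each arrow of a quiver, and attach $\sigma$ to the tail and $\sigma\tau$ to the head. At each vertex we add up the corresponding coefficients of the logarithms. The torus preserving these sums gives $\tau$ the weight ``head minus tail'', and these weights cancel around an oriented cycle. The coefficients of $\sigma$ and $\sigma\tau$ in a logarithm have poles of orders one and two along the hyperplane of non-units. Reducedness then comes down to the equality $1+1+2=\dim A$.

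\subsection{Statement of results}

\subsubsection{}\label{construction} Throughout, $Q$ is a finite quiver with vertex set $Q_0$ and nonempty arrow set $Q_1$. We assume that it has no loops and no isolated vertices. Multiple arrows are allowed. Put $m=|Q_0|$ and $e=|Q_1|$, and write $a^-$ and $a^+$ for the tail and head of an arrow $a$. Let $V_Q=\C^{4e}$, with coordinates $x_a,y_a,z_a,w_a$ for $a\in Q_1$. For $i\in Q_0$ define
$$\varphi_i=\sum_{a^-=i}\frac{y_a}{x_a}+\sum_{a^+=i}\frac{x_aw_a-y_az_a}{x_a^2},\qquad F_i=\varphi_i\prod_{a^-=i}x_a\prod_{a^+=i}x_a^2 .$$
Each $F_i$ is a polynomial, and we set
$$f_Q=\prod_{a\in Q_1}x_a\prod_{i\in Q_0}F_i,\qquad D_Q=\{f_Q=0\},\qquad X_Q=V_Q\setminus D_Q.$$

Call $S\subset Q_1$ \emph{balanced} if at each vertex the numbers of incoming and outgoing arrows of $S$ agree. In the exterior algebra on degree one generators $\theta_a$, $a\in Q_1$, the monomials $\theta_S=\bigwedge_{a\in S}\theta_a$ with $S$ balanced span a graded subalgebra, which we denote by $E_Q$.

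\subsubsection{} Our main result combines Proposition \ref{is lfd} and Theorem \ref{main}.

\begin{introthm}[Logarithmic cohomology of $D_Q$]\label{intro1}
The hypersurface $D_Q$ is a linear free divisor, and $X_Q\cong(\C^\times)^{e+m}\times\C^{3e-m}$. There is an isomorphism of graded algebras
$$H^\bullet(\Omega^\bullet(\log D_Q))\cong H^\bullet(X_Q,\C)\otimes E_Q,$$
under which $\kappa_{D_Q}$ is induced by the augmentation $E_Q\to\C$. In particular, the GLCT holds for $D_Q$ if and only if $Q$ has no oriented cycle.
\end{introthm}

The oriented cycle of length two is worked out in Section \ref{two cycle}, with the following outcome.

\begin{introthm}[A counterexample in dimension eight]\label{intro2}
The polynomial
$$f=xx'\,\bigl(x'^2y+xx'w'-xy'z'\bigr)\,\bigl(x^2y'+xx'w-x'yz\bigr)$$
defines a linear free divisor $D\subset\C^8$ with the following properties.
\begin{enumerate}
\item The Poincar\'e polynomial of $\Omega^\bullet(\log D)$ is $(1+t)^4(1+t^2)$, while that of $\C^8\setminus D$ is $(1+t)^4$.
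\item For every $k\ge0$, the cohomology of $f^{-k}\Omega^\bullet(\log D)$ has total dimension at least $32$, while that of the complement has total dimension $16$.
\item The group of $D$ has finitely many orbits on $\C^8$. In particular $D$ is Koszul free.
\end{enumerate}
\end{introthm}

\subsubsection{The extent of the failure.} Corollary \ref{extent} gives counterexamples in every dimension $n\ge8$. It also shows that the first failure can occur in any prescribed degree $d\ge2$, and that the ratio of the total dimensions of the two sides can grow exponentially with $n$. We do not determine whether counterexamples exist for $5\le n\le7$.

\subsubsection{Literature review.} Logarithmic forms along singular hypersurfaces and free divisors were introduced by Saito \cite{Sa}. The (local) \emph{logarithmic comparison theorem} (LCT) asserts that the complex of sheaves of analytic logarithmic forms is quasi-isomorphic to $Rj_*\C_X$, where $j$ is the inclusion of $X$. It implies the GLCT. It holds for locally quasi-homogeneous free divisors by Castro-Jim\'enez, Narv\'aez-Macarro and Mond \cite{CNM}, and for Koszul free, strongly Euler homogeneous divisors by Narv\'aez-Macarro \cite{NM}. Conversely, for free divisors it implies strong Euler homogeneity in ambient dimension two \cite{CMNC} and three \cite{GS}.

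Linear free divisors were introduced by Buchweitz and Mond \cite{BM}, who found them as discriminants in spaces of quiver representations. Those examples have reductive groups and are unrelated to the divisors $D_Q$. Examples with solvable groups appear in \cite{GMNS} and in work of Damon and Pike \cite{DP}. Pike \cite{Pi} showed that the group of a linear free divisor has no nonzero additive character, which is the degree one statement above. The reduction to Lie algebra cohomology that we use in Section \ref{weight zero} is due to \cite{GMNS}.

The closest earlier negative result is due to del Valle Rodr\'iguez \cite{dV}, who found a linear free divisor for which the local LCT fails. A local failure need not be visible globally, as Example \ref{triangle} shows, and to our knowledge no linear free divisor was known to violate the GLCT. Finally, the idea of obtaining actions of vector groups, and hypersurfaces invariant under them, from the exponential map of a finite-dimensional local algebra comes from Hassett--Tschinkel \cite{HT} and Arzhantsev--Sharoyko \cite{AS}.

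\subsection{Background and set-up}

\subsubsection{Free divisors.}\label{saito} Let $f\in\C[V]$ be squarefree. We write $\Der(-\log D)$ for the module of polynomial vector fields $\xi$ with $\xi(f)\in(f)$. We write $\Omega^p(\log D)$ for the module of rational $p$-forms $\omega$ such that $f\omega$ and $f\,d\omega$ are polynomial.

We use Saito's criterion \cite[\S1]{Sa} in the following form. Suppose that the coefficient matrix of $\xi_1,\dots,\xi_n\in\Der(-\log D)$ has determinant $cf$ with $c\in\C^\times$. Then the $\xi_j$ are a basis of $\Der(-\log D)$, the dual $1$-forms are a basis of $\Omega^1(\log D)$, and $\Omega^p(\log D)=\Wdg^p\Omega^1(\log D)$. Such a divisor is \emph{Koszul free} if the symbols of the $\xi_j$ form a regular sequence on $T^*V$.

\subsubsection{Algebraic and analytic forms.} We work with algebraic forms, but for homogeneous $f$ this makes no difference. Let $\eps$ be the Euler vector field. A holomorphic logarithmic form, on $V$ or near the origin, is a convergent sum $\sum_j\omega_j$ of homogeneous algebraic ones. The operator $\omega\mapsto\sum_{j\ne0}j^{-1}\iota_\eps\omega_j$ preserves convergence and contracts the complex onto its part of degree zero. So the algebraic complex, the complex of global analytic forms and its stalk at the origin all have the same cohomology. The same holds after multiplication by $f^{-k}$.

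\section{Linear free divisors and Lie algebra cohomology}

This section collects two general tools. In Section \ref{degree} we recognize linear free divisors by counting degrees. In Section \ref{weight zero} we replace the logarithmic complex by a finite-dimensional subcomplex. Lie algebras always act as vector fields, that is, as derivations of $\C[V]$.

\subsection{A degree criterion}\label{degree}

\begin{lemma}\label{criterion}
Let $\fg$ be an $n$-dimensional Lie algebra of linear vector fields on $V=\C^n$ which spans the tangent space at some point. Let $f$ be a squarefree homogeneous polynomial of degree $n$ with $\xi(f)\in\C f$ for all $\xi\in\fg$. Then $D=\{f=0\}$ is a linear free divisor, and
$$\Der(-\log D)=\C[V]\otimes\fg,\qquad\Omega^\bullet(\log D)=\C[V]\otimes\Wdg^\bullet\fg^*.$$
\end{lemma}
\begin{proof}
The determinant $\Delta$ of the coefficient matrix of a basis of $\fg$ is a nonzero homogeneous polynomial of degree $n$. At a smooth point of $D$ all elements of $\fg$ are tangent to $D$, so $\Delta$ vanishes there. As $f$ is squarefree, it divides $\Delta$. The degrees agree, so $\Delta\in\C^\times f$ and Section \ref{saito} applies.
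\end{proof}

\subsection{The weight zero subcomplex}\label{weight zero}

\subsubsection{} Keep the assumptions of Lemma \ref{criterion}. Suppose in addition that $\fg=\ft\oplus\fu$, where $\fu$ is an abelian ideal, and where $\ft$ contains $\eps$ and consists of vector fields that are diagonal in some system of linear coordinates. Let $\ft^*,\fu^*\subset\fg^*$ be the annihilators of $\fu$ and $\ft$ respectively, viewed as spaces of logarithmic $1$-forms.

Since $df/f$ is logarithmic, $f^{-k}\Omega^\bullet(\log D)$ is a complex for every $k\geq 0$. The algebra $\ft$ acts on it by Lie derivatives, and we put
$$K_k^\bullet=\bigl(f^{-k}\C[V]\otimes\Wdg^\bullet\fu^*\bigr)^{\ft}.$$

\begin{prop}\label{reduction}
The forms in $\ft^*$ are closed, $K_k^\bullet$ is a finite-dimensional subcomplex, and the inclusion
$$\Wdg^\bullet\ft^*\otimes K_k^\bullet\hookrightarrow f^{-k}\Omega^\bullet(\log D)$$
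is a quasi-isomorphism. Moreover $K_0^\bullet=(\Wdg^\bullet\fu^*)^\ft$, with zero differential.
\end{prop}
\begin{proof}
The action of $\ft$ on $f^{-k}\C[V]$ and on $\fg$ is diagonalizable, so the complex is the direct sum of its weight spaces. By Cartan's formula $L_h=d\iota_h+\iota_hd$, those of nonzero weight are acyclic.

A form in $\ft^*$ is constant on $\fg$ and vanishes on $[\fg,\fg]\subset\fu$, so it is closed and has weight zero. The weight zero part is therefore $\Wdg^\bullet\ft^*\otimes K_k^\bullet$. The space $K_k^\bullet$ consists of the forms killed by $\iota_h$ and $L_h$ for all $h\in\ft$, so it is a subcomplex.

The field $\eps$ is central in $\fg$. Hence the coefficients of an element of $K_k^\bullet$ are homogeneous of degree zero, which gives finite-dimensionality. For $k=0$ they are constants. If $\omega\in K_0^\bullet$, then $d\omega\in K_0^\bullet$ is determined by its values on elements of $\fu$. These vanish, because $\omega$ takes constant values and $\fu$ is abelian.
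\end{proof}

\section{Linear free divisors attached to quivers}

In Section \ref{coordinates} we introduce nonlinear coordinates in which the relevant linear vector fields become simple. We use them to show that $D_Q$ is a linear free divisor in Section \ref{divisor}, and to compute the comparison map in Section \ref{comparison}. Section \ref{two cycle} treats the eight-dimensional example.

\subsection{Logarithmic coordinates}\label{coordinates}

\subsubsection{} Identify $\C^4$ with $A=\C[\sigma,\tau]/(\sigma^2,\tau^2)$. A unit of $A$ can be written uniquely as
$$x+y\sigma+z\tau+w\sigma\tau=x\exp(p\sigma+q\tau+r\sigma\tau),\qquad p=\frac yx,\quad q=\frac zx,\quad r=\frac{xw-yz}{x^2}.$$
Thus $(x,p,q,r)$ identifies $\{x\ne0\}$ with $\C^\times\times\C^3$. The inverse is given by $y=xp$, $z=xq$, $w=x(r+pq)$. The chain rule gives the following identities, whose left sides are written in the coordinates $(x,p,q,r)$ and whose right sides are written in $(x,y,z,w)$:
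\begin{equation}\label{six}
\begin{aligned}
\del_p&=x\del_y+z\del_w, &\qquad x\del_x&=x\del_x+y\del_y+z\del_z+w\del_w,\\
\del_q&=x\del_z+y\del_w, & p\del_p-q\del_q&=y\del_y-z\del_z,\\
\del_r&=x\del_w, & q\del_q+r\del_r&=z\del_z+w\del_w.
\end{aligned}
\end{equation}
All six vector fields are linear, and the three in the right column are diagonal.

\subsubsection{}\label{adapted} We apply this to each factor of $V_Q=A^{Q_1}$. Let $V^\circ$ be the open set where all $x_a$ are nonzero. It has coordinates $x_a,p_a,q_a,r_a$. For $i\in Q_0$ let
$$H_i=\{p_a: a^-=i\}\cup\{r_a: a^+=i\}.$$
These sets are nonempty, they partition the $2e$ coordinates $p_a,r_a$, and $\varphi_i$ is the sum of the elements of $H_i$.

Choose one element of each $H_i$ and replace it by $\varphi_i$. This linear change gives coordinates
$$x_a\quad(a\in Q_1),\qquad\varphi_i\quad(i\in Q_0),\qquad u_\alpha\quad(\alpha\in R)$$
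on $V^\circ$, which we call \emph{adapted}. Here the $u_\alpha$ are the $q_a$ together with the unchosen elements of the sets $H_i$, so $|R|=3e-m$. We regard $Q_1$ as a subset of $R$ by setting $u_a=q_a$.

Let $\delta_i$ be the standard basis of $\Z^{Q_0}$, and define $\beta_\alpha\in\Z^{Q_0}$ by
\begin{equation}\label{weights}
\beta_a=\delta_{a^+}-\delta_{a^-}\quad\text{for }a\in Q_1,\qquad\qquad\beta_\alpha=\delta_i\quad\text{if }u_\alpha\in H_i.
\end{equation}

\subsection{The divisor}\label{divisor}

\begin{defn}\label{def g}
Let $\ft$ be the span of the diagonal vector fields
\begin{align*}
\eps_a&=x_a\del_{x_a}+y_a\del_{y_a}+z_a\del_{z_a}+w_a\del_{w_a} &&(a\in Q_1),\\
h_i&=\sum_{a^-=i}(y_a\del_{y_a}-z_a\del_{z_a})+\sum_{a^+=i}(z_a\del_{z_a}+w_a\del_{w_a}) &&(i\in Q_0).
\end{align*}
Let $\fu$ be the space of constant linear combinations of the $\del_{p_a},\del_{q_a},\del_{r_a}$ that annihilate every $\varphi_i$. Put $\fg=\ft+\fu$.
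\end{defn}

\subsubsection{} By \eqref{six}, $\fg$ consists of linear vector fields on $V_Q$. Also by \eqref{six}, $h_i$ annihilates each $x_a$, acts on $q_a$ by the scalar $\beta_a(i)$, acts on the elements of $H_i$ by $1$, and annihilates the elements of $H_j$ for $j\ne i$. In adapted coordinates we therefore have
\begin{equation}\label{normal form}
\eps_a=x_a\del_{x_a},\qquad h_i=\varphi_i\del_{\varphi_i}+\sum_{\alpha\in R}\beta_\alpha(i)\,u_\alpha\del_{u_\alpha},\qquad\fu=\bigoplus_{\alpha\in R}\C\,\del_{u_\alpha}.
\end{equation}
It follows that $\fg=\ft\oplus\fu$ is a Lie algebra of dimension $(e+m)+(3e-m)=4e$, with abelian ideal $\fu$. The Euler field $\eps=\sum_a\eps_a$ lies in $\ft$.

\begin{prop}\label{is lfd}
The hypersurface $D_Q$ is a linear free divisor with $\Der(-\log D_Q)=\C[V_Q]\otimes\fg$. The adapted coordinates identify $X_Q$ with $(\C^\times)^{e+m}\times\C^{3e-m}$.
\end{prop}
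\begin{proof}
Every arrow has one tail and one head, so
\begin{equation}\label{f monomial}
f_Q=\prod_{a\in Q_1}x_a^4\prod_{i\in Q_0}\varphi_i .
\end{equation}
The $\varphi_i$ are homogeneous of degree zero, so $f_Q$ has degree $4e$. By its definition $f_Q$ is divisible by every $x_a$. Hence $X_Q$ is the subset of $V^\circ$ where all $\varphi_i$ are nonzero, which proves the second assertion. By \eqref{normal form} and \eqref{f monomial}, $\fg$ spans the tangent space at each point of $X_Q$, and
$$\eps_a(f_Q)=4f_Q,\qquad h_i(f_Q)=f_Q,\qquad\fu(f_Q)=0.$$

To apply Lemma \ref{criterion}, it remains to show that $f_Q$ is squarefree. On $V^\circ$ its divisor is reduced, since the $\varphi_i$ are distinct coordinates. So it suffices to show that no $x_a$ divides any $F_i$.

Because $Q$ has no loops, the variables of the arrow $a$ occur in at most one summand of $\varph_i$. The order of $\varphi_i$ along $\{x_a=0\}$ is therefore $-1$ if $a^-=i$, is $-2$ if $a^+=i$, and is $0$ otherwise. In each case $F_i$ has order $0$.
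\end{proof}

\begin{rmk}
A loop $a$ would give $\beta_a=0$, and it is exactly the last step above that excludes it. The summands $p_a$ and $r_a$ would lie in the same $\varphi_i$, and together they have a pole of order two rather than three.
\end{rmk}

\subsection{The comparison map}\label{comparison}

\subsubsection{} For $\beta\in\Z^{Q_0}$ write $\varphi^\beta=\prod_i\varphi_i^{\beta(i)}$. By \eqref{normal form}, the basis of $\fg^*\subset\Omega^1(\log D_Q)$ dual to $\eps_a,h_i,\del_{u_\alpha}$ is
\begin{equation}\label{dual basis}
\frac{dx_a}{x_a},\qquad\frac{d\varphi_i}{\varphi_i},\qquad\theta_\alpha=du_\alpha-u_\alpha\sum_{i\in Q_0}\beta_\alpha(i)\frac{d\varphi_i}{\varphi_i}=\varphi^{\beta_\alpha}\,d\bigl(u_\alpha\varphi^{-\beta_\alpha}\bigr).
\end{equation}
The first two families span $\ft^*$, and the $\theta_\alpha$ span $\fu^*$. The functions $u_\alpha\varphi^{-\beta_\alpha}$ are annihilated by $\ft$, so
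\begin{equation}\label{theta weights}
L_{\eps_a}\theta_\alpha=0,\qquad L_{h_i}\theta_\alpha=\beta_\alpha(i)\,\theta_\alpha.
\end{equation}
Through the forms $\theta_a$ with $a\in Q_1$, we view $E_Q$ as a subalgebra of $\Omega^\bullet(\log D_Q)$.

\begin{thm}\label{main}
The subalgebra $\Wdg^\bullet\ft^*\otimes E_Q\subset\Omega^\bullet(\log D_Q)$ consists of closed forms and maps isomorphically onto $H^\bullet(\Omega^\bullet(\log D_Q))$. The map $\kappa_{D_Q}$ restricts to an isomorphism $\Wdg^\bullet\ft^*\cong H^\bullet(X_Q,\C)$, and it kills $\theta_S$ for every nonempty balanced set $S$. It is an isomorphism if and only if $Q$ has no oriented cycle.
\end{thm}
\begin{proof}
By Proposition \ref{reduction}, the first assertion amounts to $(\Wdg^\bullet\fu^*)^\ft=E_Q$. By \eqref{theta weights}, the left side has a basis consisting of the monomials $\bigwedge_{\alpha\in S}\theta_\alpha$ with $S\subset R$ and $\sum_{\alpha\in S}\beta_\alpha=0$. By \eqref{weights}, the coordinates of $\beta_\alpha$ add up to $0$ if $\alpha\in Q_1$ and to $1$ otherwise. So such a set $S$ lies in $Q_1$. For $S\subset Q_1$, the condition $\sum_{a\in S}\beta_a=0$ says precisely that $S$ is balanced.

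By Proposition \ref{is lfd}, $H^\bullet(X_Q,\C)$ is the exterior algebra on the classes of $dx_a/x_a$ and $d\varphi_i/\varphi_i$. If $S$ is balanced then $\prod_{a\in S}\varphi^{\beta_a}=1$, and \eqref{dual basis} gives
$$\theta_S=\bigwedge_{a\in S}d\Bigl(\frac{z_a\,\varphi_{a^-}}{x_a\,\varphi_{a^+}}\Bigr).$$
The functions in parentheses are regular on $X_Q$, so $\theta_S$ is exact on $X_Q$ when $S\neq\emptyset$.

Thus $\kappa_{D_Q}$ is an isomorphism if and only if the empty set is the only balanced set. The arrows of an oriented cycle form a balanced set. Conversely, in a nonempty balanced set the head of every arrow is the tail of another, so following arrows produces an oriented cycle inside the set.
\end{proof}

\begin{cor}\label{extent}
\leavevmode
\begin{enumerate}
\item For every $n\ge8$, the GLCT fails for some linear free divisor in $\C^n$.
\item For every $d\ge2$, there is a linear free divisor in $\C^{4d}$ whose comparison map is bijective in degrees less than $d$ and not injective in degree $d$.
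\item For every $j\ge1$, there is a linear free divisor $D\subset\C^{8j}$ with
$$\dim H^\bullet(\Omega^\bullet(\log D))=\binom{2j}{j}\dim H^\bullet(\C^{8j}\setminus D,\C).$$
\end{enumerate}
\end{cor}
\begin{proof}
For (2), take the oriented cycle of length $d$. Its only balanced sets are $\emptyset$ and $Q_1$.

For (3), take two vertices with $j$ arrows in each direction. There are $\sum_l\binom jl^2=\binom{2j}j$ balanced sets.

For (1), multiply the equation in $\C^8$ from (2) by $n-8$ new coordinates. Each new coordinate $s$ adds the field $s\del_s$ to $\ft$ and leaves $\fu$ and $K_0^\bullet$ unchanged. By Lemma \ref{criterion} the result is a linear free divisor. By Proposition \ref{reduction} and the K\"unneth formula, both Poincar\'e polynomials are multiplied by $(1+t)^{n-8}$.
\end{proof}

\begin{exmp}\label{triangle}
Let $Q$ have vertices $1,2,3$ and arrows $1\to2$, $2\to3$, $1\to3$. The GLCT holds for $D_Q\subset\C^{12}$ by Theorem \ref{main}. We claim that the local LCT does not.

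Let $v$ be the point with $x_a=w_a=0$ and $y_a=z_a=1$ for all $a$. Suppose that $\sum\lambda_a\eps_a+\sum\mu_ih_i+\nu$ vanishes at $v$, where $\nu\in\fu$. Its $y_a$- and $z_a$-components give $\lambda_a=-\mu_{a^-}$ and $\mu_{a^+}=2\mu_{a^-}$. Then $4\mu_1=\mu_3=2\mu_1$, so all $\mu_i$ and $\lambda_a$ vanish. The $w_a$-components impose three independent conditions on $\nu$. Since $\dim\fu=6$, the stabilizer $\fg_v$ is a three-dimensional subspace of $\fu$.

It follows that near $v$ the divisor is the product of $\C^9$ with a free divisor in $\C^3$ \cite[\S3]{Sa}. If the LCT held for $D_Q$, it would hold for this factor \cite[\S2]{CNM}. By \cite{GS} the factor, and hence $D_Q$, would then be strongly Euler homogeneous at $v$. This gives a germ of a vector field $\xi$ with $\xi(v)=0$ and $\xi(f_Q)/f_Q$ a unit.

Expand $\xi$ in a basis of $\fg$ and evaluate the coefficients at $v$. The result is an element of $\fg_v$ that does not annihilate $f_Q$. This contradicts $\fg_v\subset\fu$.
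\end{exmp}

\subsection{Example: the cycle of length two}\label{two cycle}

We now prove Theorem \ref{intro2}. Let $Q$ have an arrow $1\to2$ with coordinates $x,y,z,w$ and an arrow $2\to1$ with coordinates $x',y',z',w'$. Then
$$F_1=x'^2y+x(x'w'-y'z'),\qquad F_2=x^2y'+x'(xw-yz),$$
so $f_Q$ is the polynomial $f$ of the theorem. The algebra $\ft$ is spanned by the Euler fields of the two factors, together with
$$h_1=y\del_y-z\del_z+z'\del_{z'}+w'\del_{w'},\qquad h_2=y'\del_{y'}-z'\del_{z'}+z\del_z+w\del_w.$$
The algebra $\fu$ is spanned by
$$x\del_z+y\del_w,\qquad x'\del_{z'}+y'\del_{w'},\qquad x\del_y+z\del_w-x'\del_{w'},\qquad x'\del_{y'}+z'\del_{w'}-x\del_w.$$

\subsubsection{} Here $e+m=4$, and the balanced sets are $\emptyset$ and $Q_1$. So part (1) follows from Theorem \ref{main}. Explicitly,
$$d\Bigl(\frac{zF_1}{x'F_2}\Bigr)\wedge d\Bigl(\frac{z'F_2}{xF_1}\Bigr)$$
is a logarithmic $2$-form which is exact on the complement but has no logarithmic primitive.

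\subsubsection{} For part (2), Proposition \ref{reduction} shows that the cohomology of $f^{-k}\Omega^\bullet(\log D)$ has dimension $16\dim H^\bullet(K_k^\bullet)$. It is therefore enough to prove that $K_k^\bullet$ has Euler characteristic $2$ for every $k\ge0$.

Record a pair of eigenvalues $(i,j)$ of $(h_1,h_2)$ by the monomial $s^{i+j}\rho^j$. The weights are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$x,\ y,\ z,\ w$ & $x',\ y',\ z',\ w'$ & the four $\theta_\alpha$ & $f$\\ \hline
$1,\ s,\ \rho,\ s\rho$ & $1,\ s\rho,\ \rho^{-1},\ s$ & $\rho,\ \rho^{-1},\ s,\ s\rho$ & $s^2\rho$
\end{tabular}
\end{center}
The polynomial $f$ has degree $4$ in each of the two sets of variables. Let $P$ and $P'$ be the characters of the spaces of forms of degree $4k$ in the unprimed and the primed variables. Then $\chi(K_k^\bullet)$ is the coefficient of $s^{2k}\rho^k$ in
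\begin{equation}\label{character}
(1-s)(1-s\rho)\cdot(1-\rho)P\cdot(1-\rho^{-1})P'.
\end{equation}

Put $g_j=1+\rho+\dots+\rho^j$ and
$$g(s)=\sum_{j\ge0}g_js^j=\frac1{(1-s)(1-s\rho)}.$$
Sorting monomials by their degree $j$ in $y$ and $w$ gives $P=\sum_{j=0}^{4k}s^jg_jg_{4k-j}$. The same formula holds for $P'$, with $\rho$ inverted in the factor $g_{4k-j}$. Hence, modulo $s^{4k+1}$,
$$(1-\rho)P\equiv g(s)-\rho^{4k+1}g(s\rho^{-1}),\qquad(1-\rho^{-1})P'\equiv g(s)-\rho^{-4k-1}g(s\rho).$$
So \eqref{character} is congruent to
$$g(s)-\rho^{4k+1}g(s\rho^{-1})-\rho^{-4k-1}g(s\rho)+\frac1{(1-s\rho^{-1})(1-s\rho^2)}.$$

We extract the coefficient of $s^{2k}\rho^k$ from each of the four terms. The first contributes $1$. In the second, the coefficient of $s^{2k}$ involves only powers $\rho^l$ with $l\ge2k+1$. In the third it involves only negative powers of $\rho$. So these two contribute $0$. In the fourth, the coefficient of $s^{2k}$ is $\sum_{j=0}^{2k}\rho^{3j-2k}$, which contains $\rho^k$ exactly once. Thus $\chi(K_k^\bullet)=2$.

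\subsubsection{} For part (3), we describe the connected group $G=T\ltimes U$ with Lie algebra $\fg$. The torus $T=(\C^\times)^4$ acts diagonally. Write $\gamma,\gamma'$ for the scaling weights of the two factors. Then $x,y,z,w$ have weights
$$\gamma,\qquad\gamma+\delta_1,\qquad\gamma+\delta_2-\delta_1,\qquad\gamma+\delta_2,$$
and the weights of $x',y',z',w'$ are obtained by replacing $\gamma$ with $\gamma'$ and exchanging $\delta_1$ and $\delta_2$. The group $U$ acts on $A\times A$ as multiplication by the pairs
$$\bigl(\exp(b\sigma+c\tau-b'\sigma\tau),\ \exp(b'\sigma+c'\tau-b\sigma\tau)\bigr),\qquad b,c,b',c'\in\C.$$

A torus has finitely many orbits on a representation whose weights, listed with multiplicity, are linearly independent. So it suffices to move every point by $U$ into a coordinate subspace of this kind. There are three cases.
\begin{enumerate}
\item If $xx'\ne0$, we can make $y=z=y'=z'=0$. The weights of $x,w,x',w'$ are independent.
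\item If $x=0$ and $x'\ne0$, we can make $y'=z'=w'=0$. The weights of $y,z,w,x'$ are independent. The case $x\neq 0$, $x'=0$ is symmetric.
\item If $x=x'=0$, then $U$ fixes $y,z,y',z'$, and translates $w$ by $bz+cy$ and $w'$ by $b'z'+c'y'$. So we can arrange that either $w=0$ or $y=z=0$, and likewise in the second factor. Each of the sets $\{y,z,y',z'\}$, $\{y,z,w'\}$, $\{w,y',z'\}$, $\{w,w'\}$ has independent weights, because $2\delta_1-\delta_2$ and $2\delta_2-\delta_1$ are independent.
\end{enumerate}
Hence $G$ has finitely many orbits. The common zero locus in $T^*\C^8$ of the symbols of a basis of $\fg$ is the union of the conormal bundles of these orbits, so it has codimension eight. The eight symbols therefore form a regular sequence, and $D$ is Koszul free. This completes the proof of Theorem \ref{intro2}. \qed

\end{document}
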